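\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{An explicit treeing without circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kun proved that for every $d\geq 2$ there is a $d$-regular measurably bipartite treeing on which every integrable antisymmetric circulation vanishes, and which therefore has no measurable perfect matching. We give a short proof by an explicit example. Its edges are points of a product of finite sets, its vertices are the orbits of two maps of order $d$, and the indicator of every cylinder is exactly the gradient of a bounded function.

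The same construction gives short proofs of Kun's theorems on couplings and on free actions of $(\Z/2\Z)^{*d}$.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Measurable combinatorics} asks which theorems about finite graphs remain true when the vertices form a probability space and the solution has to be measurable; see the survey of Kechris and Marks \cite{KM}. Its basic objects are the probability measure preserving (pmp) Borel graphs, called {\it graphings}. A graphing in which almost every component is a tree is a {\it treeing}.

Hall's theorem on {\bf matchings} is a natural test case. It provides a perfect matching in every $d$-regular bipartite graph, but Laczkovich \cite{Lac} found a $2$-regular measurably bipartite graphing in which no perfect matching is measurable. Conley and Kechris \cite{CK} extended this to all even degrees, using graphs with cycles. Marks \cite{M} obtained acyclic regular Borel graphs of every degree $d\geq 3$ with no Borel perfect matching. There are also positive results: those of Lyons and Nazarov \cite{LN} for Bernoulli graphings of bipartite non-amenable Cayley graphs, and those of Bowen, Kun and Sabok \cite{BKS} for {\bf hyperfinite} graphings. The following problem was posed for $d=3$ in \cite{KM}.

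\begin{question}
Must a $d$-regular treeing with $d\geq 3$ have a measurable perfect matching?
\end{question}

Kun \cite{K} showed that the answer is no. He noticed that a perfect matching of a regular bipartite graph yields a non-zero {\it circulation}, a flow that is conserved at every vertex, and he ruled out all of these.

\begin{theorem}[Kun \cite{K}]\label{main}
Let $d\geq 2$. There is a $d$-regular measurably bipartite treeing $T$ on which every absolutely integrable antisymmetric circulation vanishes almost everywhere. In particular, $T$ has no measurable perfect matching.
\end{theorem}

The purpose of this note is to give a simpler proof. The treeing of \cite{K} is an inverse limit of finite graphs. Each of them is made from the previous one by cutting a large box out of an abelian cover and restoring regularity with new vertices, in such a way that all vertex fibres, and all edge fibres, have equal size. Every orientation of one graph becomes approximately a gradient on the next, and a circulation is excluded by approximating its sign and bounding the errors. Kun and T\'oth \cite{KT} developed this method further to build treeings with few circulations. We know of no other proof of Theorem~\ref{main}.

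We keep three ideas from \cite{K}: passing from matchings to circulations, testing circulations against potentials (following Lov\'asz \cite{Lov}), and storing each potential in a new coordinate with a long finite range, whose boundary is repaired with the help of extra copies. What is new is a single rule, {\it change the digit at the last zero height}, which makes all the repairs at once and introduces no error. The treeing is then given by a formula, and the proof comes down to one pointwise identity. It needs no sequence of finite graphs, no counting of fibres and no approximation. Its only estimate is $\sum 2^{-n}<\infty$.

The construction also gives the two other theorems of \cite{K}.

\textbf{Couplings.} A coupling {\it satisfies} a relation if it gives that relation full measure. Gurel-Gurevich and Peled \cite{GP} conjectured that a Borel relation satisfied by a coupling with atomless conditional measures is also satisfied by a deterministic one. The next theorem disproves this. It strengthens an earlier example of an extreme doubly stochastic measure due to Losert \cite{Los}.

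\begin{theorem}[Kun \cite{K}]\label{coupling}
There are a standard Borel probability space $(X,\lambda)$ and a Borel set $R\subseteq X\times X$ such that exactly one coupling of $\lambda$ with itself satisfies $R$, and the conditional measures of this coupling are almost surely atomless.
\end{theorem}

\textbf{Circulations in Schreier graphings.} The following is proved in \cite{K} for bounded circulations. Our argument covers the integrable ones as well.

\begin{theorem}\label{action}
Let $d\geq 3$. The group $(\Z/2\Z)^{*d}$ has a free pmp action such that every absolutely integrable antisymmetric circulation on the Schreier graphing of the standard generators vanishes almost everywhere.
\end{theorem}

{\sc Organization of the paper.} Section~\ref{s:notation} fixes the terminology, and Section~\ref{s:potentials} gives a criterion for the absence of cycles and circulations. Section~\ref{s:proofs} contains the construction and the proof of Theorem~\ref{main}, followed by the proofs of the other two theorems. Section~\ref{s:further} discusses ergodicity and some questions.

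\section{Definitions, notation}\label{s:notation}

A {\it graphing} is a locally finite Borel graph on a standard Borel probability space $(V,\lambda)$ whose edge set is a countable union of graphs of measure preserving partial bijections. It is {\it measurably bipartite} if it has a measurable bipartition. An {\it antisymmetric circulation} is a measurable real function $\varphi$ on the ordered pairs of adjacent vertices such that $\varphi(x,x')=-\varphi(x',x)$, and $\sum_{x'}\varphi(x,x')=0$ for almost every $x$. It is {\it absolutely integrable} if $\int\sum_{x'}|\varphi(x,x')|\dd\lambda(x)<\infty$.

We describe our graphing through its edges. Let $(Y,\mu)$ be a standard Borel probability space. Call a pmp Borel bijection of $Y$ {\it $d$-periodic} if each of its orbits has exactly $d$ points. Two $d$-periodic maps $a,b$ define a $d$-regular bipartite multigraph $G(a,b)$. Its vertex classes are the set $A$ of $a$-orbits and the set $B$ of $b$-orbits, and each $y\in Y$ is an edge joining the two orbits that contain it.

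Represent every orbit by its least point in a Borel linear order of $Y$. Then $A$ and $B$ become disjoint copies of Borel subsets of $Y$ of measure $1/d$, and we let $\lambda$ be $\frac d2\mu$ on each. Vertices $x\in A$ and $x'\in B$ are adjacent if and only if $x'=b^ja^ix$ for some $i,j$. So if $G(a,b)$ has no parallel edges, it is a measurably bipartite graphing. Reading each edge from $A$ to $B$ identifies its absolutely integrable antisymmetric circulations with the functions $f\in L^1(Y,\mu)$ such that
\begin{equation}\label{flow}
\sum_{i=0}^{d-1}f(a^iy)=\sum_{i=0}^{d-1}f(b^iy)=0\qquad\text{for almost every }y.
\end{equation}

A {\it cylinder of length $k\geq 0$} in a product $\Omega=\prod_{n\geq 0}\Omega_n$ of finite sets is obtained by prescribing the coordinates $y_0,\dots,y_{k-1}$. We use the same word for its trace on a Borel set $Y\subseteq\Omega$, and write $\chi_C$ for the indicator of $C$. Any point can be separated from finitely many others by a cylinder. By the $\pi$--$\lambda$ theorem, a finite signed Borel measure is determined by its values on cylinders.

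\section{Potentials}\label{s:potentials}

A gradient sums to zero around a cycle and is orthogonal to every circulation. So a graphing with enough gradients has neither cycles nor circulations. This duality is well known: see Douglas \cite{D} and Lindenstrauss \cite{Lin} for doubly stochastic measures, and Lov\'asz \cite{Lov} for flows. We need only the following elementary form of it.

\begin{lemma}\label{criterion}
Let $Y$ be a Borel subset of a countable product of finite sets, $\mu$ a Borel probability measure on $Y$, and $a,b$ two $d$-periodic maps of $(Y,\mu)$. Suppose that for every cylinder $C$ there are bounded Borel functions $u,v$ on $Y$ with
\[
u\circ a=u,\qquad v\circ b=v,\qquad v-u=\chi_C.
\]
Then $G(a,b)$ has no cycles or parallel edges, and every $f\in L^1(Y,\mu)$ satisfying \eqref{flow} is zero almost everywhere.
\end{lemma}

\begin{proof}
Regard $u$ as a function on $A$ and $v$ as a function on $B$. Together they form a function on the vertices that changes across the edges in $C$ and across no others. If there were a cycle, possibly of length two, we could choose $C$ to contain exactly one of its edges. The function would then change exactly once around the cycle, which is impossible.

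Now let $f\in L^1(Y,\mu)$ satisfy \eqref{flow}. As $a$ preserves $\mu$ and $u$,
\[
\int fu\dd\mu=\frac1d\int u\sum_{i=0}^{d-1}f\circ a^i\dd\mu=0,
\]
and likewise $\int fv\dd\mu=0$. Hence $\int_C f\dd\mu=0$ for every cylinder $C$, so $f=0$ almost everywhere.
\end{proof}

\section{The proofs}\label{s:proofs}

Every edge will carry {\it heights} $t_0,t_1,\dots$, one for each cylinder, and the $n$th height will serve as the function $u$ for the $n$th cylinder $C_n$. We therefore need $b$ to preserve the integer $t_n+\chi_{C_n}$. A conjugation arranges this modulo $2^n$. The remaining task is to keep the values $0$ and $2^n$ apart, and the choice of the index $m(y)$ below does so.

\begin{construction}\label{construction}
Fix $d\geq 2$ and let $\mu$ be the product of the uniform measures on
\[
\Omega=\prod_{n\geq 0}\Big(\{0,1,\dots,2^n-1\}\times\Z/d\Z\Big).
\]
Write the $n$th coordinate of $y\in\Omega$ as $y_n=(t_n(y),z_n(y))$. We call the integers $t_n$ the {\it heights} and the $z_n$ the {\it digits}. Put
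\[
Y=\big\{y\in\Omega:\ \min\big(t_n(y),\,2^n-t_n(y)\big)\to\infty\big\}.
\]
Since $t_0=0$, every $y\in Y$ has a last zero height; let
\[
m(y)=\max\{n:\ t_n(y)=0\}.
\]
For each $n\geq 0$ let $g_n\colon\Omega\to\{0,1\}$ be a function that depends only on $y_0,\dots,y_{n-1}$. Define three maps.
\begin{itemize}
\item The map $a\colon Y\to Y$ adds $1$ to the digit of index $m(y)$ and changes nothing else.
\item The map $\Phi\colon\Omega\to\Omega$ keeps all the digits, and for every $n$
\[
t_n(\Phi y)=\big(t_n(y)+g_n(y)\big)\bmod 2^n.
\]
\item Finally, $b=\Phi^{-1}a\Phi$ on $Y$.
\end{itemize}
\end{construction}

\begin{lemma}\label{key}
Construction~\ref{construction} has the following properties.
\begin{enumerate}
\item $\mu(Y)=1$, the map $\Phi$ restricts to a pmp bijection of $Y$, and $a$ and $b$ are $d$-periodic.
\item For $y\in Y$, the integer $t_n(y)+g_n(y)$ is determined by the heights of $\Phi y$ and the digits of $\Phi y$ of index less than $m(\Phi y)$. In particular, $t_n+g_n$ is $b$-invariant.
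\end{enumerate}
\end{lemma}

\begin{proof}
(1) For fixed $k$, the event $\min(t_n,2^n-t_n)\leq k$ has probability at most $(2k+1)2^{-n}$. So $\mu(Y)=1$ by the Borel--Cantelli lemma.

The map $\Phi$ applies to $y_n$ a permutation that depends only on the earlier coordinates. It can therefore be inverted one coordinate at a time: it is a bijection, and {\it the first $n$ coordinates of $\Phi y$ determine those of $y$}. It permutes the cylinders of each length, so it preserves $\mu$. It changes $\min(t_n,2^n-t_n)$ by at most one, so $\Phi(Y)=Y$.

The set $\{y\in Y: m(y)=k\}$ is defined by the heights alone, and on it $a$ adds $1$ to $z_k$. Hence $a$ is $d$-periodic, and so is its conjugate $b$.

(2) As $0\leq t_n<2^n$ and $g_n\in\{0,1\}$, we have
\[
t_n(y)+g_n(y)=
\begin{cases}
t_n(\Phi y)&\text{if }t_n(\Phi y)\neq 0,\\
2^ng_n(y)&\text{if }t_n(\Phi y)=0.
\end{cases}
\]
In the first case the value is a height of $\Phi y$. In the second case $n\leq m(\Phi y)$, and $g_n(y)$ is determined by the coordinates of $y$, hence of $\Phi y$, of index less than $n$. This proves the first assertion. The second follows because $\Phi(by)=a(\Phi y)$ differs from $\Phi y$ only in the digit of index $m(\Phi y)$.
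\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
List the cylinders of $\Omega$ as $C_0,C_1,\dots$ in order of non-decreasing length. Then $C_n$ has length at most $n$, so we may take $g_n=\chi_{C_n}$ in Construction~\ref{construction}. The bounded functions
\[
u=t_n\qquad\text{and}\qquad v=t_n+\chi_{C_n}
\]
differ by $\chi_{C_n}$. The first is $a$-invariant by the definition of $a$, and the second is $b$-invariant by Lemma~\ref{key}. By Lemma~\ref{criterion}, $T=G(a,b)$ is a $d$-regular measurably bipartite treeing on which every absolutely integrable antisymmetric circulation is zero almost everywhere.

If $M\subseteq Y$ were a measurable perfect matching of $T$, even up to a null set, then $f=d\chi_M-1$ would be a bounded, nowhere zero solution of \eqref{flow}. So there is no such matching.
\end{proof}

This completes the proof of the main theorem. We turn to the two variants.

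\begin{proof}[Proof of Theorem~\ref{coupling}]
Take $d=2$ and $g_n=\chi_{C_n}$ as above. Let $\rho\colon Y\to Y$ replace by $0$ all the digits of $y$ of index at least $m(y)$. Set
\[
X=Y,\qquad\lambda=\rho_*\mu,\qquad\iota(y)=\big(\rho(y),\rho(\Phi y)\big),\qquad R=\iota(Y).
\]
Since $\Phi$ preserves $\mu$, the measure $\pi=\iota_*\mu$ is a coupling of $\lambda$ with itself. The bounded Borel function $q_n=(t_n+g_n)\circ\Phi^{-1}$ satisfies $q_n\circ\rho=q_n$ by Lemma~\ref{key}(2), and clearly $t_n\circ\rho=t_n$. Thus
\[
\chi_{C_n}(y)=q_n(x')-t_n(x)\qquad\text{whenever }\iota(y)=(x,x').
\]
In particular, $\iota$ is injective. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \cite[Corollary~15.2]{Ke}. So $R$ is Borel, and every coupling satisfying $R$ is $\iota_*\nu$ for a probability measure $\nu$ on $Y$. Integrating the last identity gives $\nu(C_n)=\int(q_n-t_n)\dd\lambda$ for all $n$. This determines $\nu$, so $\pi$ is the only coupling satisfying $R$.

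Given $\rho(y)$, the infinitely many erased digits are independent and uniform, so the conditional law of $y$ is atomless. The same holds for $\Phi y$ given $\rho(\Phi y)$. As $\iota$ and $\Phi$ are injective, the conditional measures of $\pi$ over either coordinate are atomless.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{action}]
Use Construction~\ref{construction} with digits in $\Z/2\Z$. List all pairs of a colour in $\{1,\dots,d\}$ and a cylinder as $(i_n,C_n)_{n\geq 0}$, in order of non-decreasing length of the cylinder. For each colour $i$ let $g^i_n=\chi_{C_n}$ if $i_n=i$, and $g^i_n=0$ otherwise. The sequence $(g^i_n)_n$ yields a pmp involution $b_i$ of $Y$ without fixed points that preserves every $t_n+g^i_n$. The involutions $b_1,\dots,b_d$ define an action of $(\Z/2\Z)^{*d}$.

Give the edge $\{y,b_iy\}$ colour $i$. The height $t_n$ changes across an edge if and only if the edge has colour $i_n$ and exactly one end in $C_n$. If the action were not free, this properly edge-coloured multigraph would contain a cycle. Take a vertex $y$ of the cycle, and choose $n$ so that $C_n$ contains $y$ and no other vertex of the cycle, and $i_n$ is the colour of one of the two cycle edges at $y$. Then $t_n$ changes exactly once around the cycle, a contradiction.

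Let $\varphi$ be an absolutely integrable antisymmetric circulation, and put $f_i(y)=\varphi(y,b_iy)$. Since $f_i\circ b_i=-f_i$, we have $\int f_i\,(t_n+g^i_n)\dd\mu=0$. Summing over $i$ and using $\sum_if_i=0$, we get $\int_{C_n}f_{i_n}\dd\mu=0$ for every $n$. Hence every $f_i$ is zero almost everywhere.
\end{proof}

\section{Further directions}\label{s:further}

\textbf{Ergodicity.} The identities in Lemma~\ref{key}(2) hold at every point of $Y$, and Lemma~\ref{criterion} applies to any probability measure preserved by $a$ and $b$. A Borel action of a countable group on a standard Borel space that has an invariant probability measure also has an ergodic one \cite{V}. Replacing $\mu$ by such a measure makes the treeing of Theorem~\ref{main} ergodic. The same applies to the action of Theorem~\ref{action}; the possibility of an ergodic example there is mentioned without proof in \cite{K}.

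\textbf{Few circulations.} Kun and T\'oth \cite{KT} construct regular treeings whose space of square integrable circulations has any prescribed finite dimension, and a treeing with a measurable balanced orientation but no measurable Schreier decoration. Their proofs use inverse limits with a more delicate repair of the boundary.

\begin{question}
Can these treeings also be obtained from a variant of Construction~\ref{construction}?
\end{question}

\end{document}
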